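# Exact moving polarons and a disorder threshold for charge transport by twist modes in DNA

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of a helical tight-binding model of DNA (arXiv:nlin/0301036) indicate that twist modes can carry a charge, and that they tolerate some disorder. We prove transport in the full nonlinear equations when the force of the charge on the lattice is weak, of relative size $\varepsilon$. For every periodic base sequence, however large its on-site energy differences, there are exact polarons that circle a ring forever. On the infinite chain they travel distances exponentially long in $1/\varepsilon$. For aperiodic sequences, in the adiabatic limit, we find the sharp disorder amplitude below which a twist kick carries the charge across every sequence. In the same limit, a long enough kick carries it across typical random sequences of any amplitude.

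## 1 Introduction

The migration of charge along DNA matters both for the repair of oxidative damage and for molecular electronics. One candidate carrier is the polaron, a charge bound to the deformation that it produces. Holstein and Davydov models [1,2] describe this binding with a single lattice coordinate per site. A helix has at least two, the opening of the base pairs and their twist.

Palmero, Archilla, Hennig and Romero [3] studied a model with both. They found numerically that, for a large coupling $\alpha$ between transfer integral and base distance, only angular kicks move the polaron. It then travels near the speed of torsional sound and survives random on-site energies up to about 0.05 eV. In a later work [4], twist polarons crossed a single base pair of different stiffness, but preliminary tests with an on-site energy difference of 0.5 eV gave trapping or reflection. Moving polarons in related chains have been studied by continuum approximations and simulations [5–7].

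However, a moving polaron resonates with linear waves of the lattice, and these methods do not establish how long it survives. The closest rigorous results that we know concern other equations. Bernier and Faou [8] control moving solitons of the discrete nonlinear Schrödinger equation for polynomially long times. Groves and Schneider [9] reach exponentially long times for homogeneous wave equations. For a periodic medium with reflection symmetry, Dohnal, Pelinovsky and Schneider [10] obtain polynomially long times.

In this letter we construct exact moving polarons for the model of Ref. [3], with any periodic sequence and without assuming reflection symmetry. The main observation is that all the resonances of the charge and the lattice shift in the same direction when the velocity changes, so that almost all velocities avoid them. We then determine how much aperiodic disorder a twist kick can overcome. Both results are asymptotic, and no simulations are used.

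## 2 The model

We use the scaled variables of Ref. [3]. Base pair $n$ has radial displacement $r_n$ and arc displacement $x_n=R_0\phi_n$. We write $u_n=x_{n+1}-x_n$ and $Q=(r,u)$. The change of distance between consecutive bases is

$$d(r,r',u)=\big[a^2+(R_0+r)^2+(R_0+r')^2-2(R_0+r)(R_0+r')\cos(\theta_0+u/R_0)\big]^{1/2}-l_0,$$

with $d(0,0,0)=0$. The electronic Hamiltonian is

$$(Hc)_n=(E_n+kr_n)c_n-w_nc_{n+1}-w_{n-1}c_{n-1},\qquad w_n=1-\alpha\,d(r_n,r_{n+1},u_n),$$

with $k,\alpha>0$ and $\sum_n|c_n|^2=1$. Let $F=(F^r,F^u)$ be the gradient of $\langle c,Hc\rangle$ with respect to $Q$. The dynamical equations are

$$\mathrm i\tau\dot c=Hc,\qquad \ddot r_n=-r_n-\varepsilon F^r_n,\qquad \ddot x_n=\sigma_n-\sigma_{n-1},\qquad \sigma_n=\Omega^2u_n+\varepsilon F^u_n. \tag{1}$$

They conserve $\mathcal L+\varepsilon\langle c,Hc\rangle$, where $\mathcal L=\frac12\sum_n(\dot r_n^2+r_n^2+\dot x_n^2+\Omega^2u_n^2)$.

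The equations of Ref. [3] are those with $\varepsilon=1$. Other values give the same model with masses and spring constants divided by $\varepsilon$. The values used there are $\tau=0.053$, $\Omega^2=0.013$, $R_0=63.1$, $l_0=44.5$ (so $\theta_0=36^\circ$) and $k=1$. The units of energy and length are 0.1 eV and about 0.16 Å.

On a ring of $N$ sites, $c$, $r$, $u$ and $\dot x$ are periodic, and the conserved total twist $\sum_n u_n$ is not prescribed. Throughout, $C$ denotes constants independent of $\varepsilon$ and $N$.

## 3 Polaron-like states in the moving frame

### 3.1 Bands and envelope

Let $E_{n+m}=E_n$. We give $\mathbb C^m$ the scalar product $m^{-1}\sum_n\bar g_ng'_n$ and denote its cyclic shift by $S$. The Bloch matrices of the charge and of the twist are

$$h(p)=\mathrm{diag}(E_n)-e^{\mathrm ip}S-e^{-\mathrm ip}S^{-1},\qquad \Lambda(q)=2-e^{\mathrm iq}S-e^{-\mathrm iq}S^{-1}.$$

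We use the following standard facts [11]. No band of $h$ is flat. The lowest band $e(p)$ is even and $2\pi/m$-periodic. It is simple and analytic for $|p|<\pi/m$, with its minimum at $0$ and $e''(0)>0$.

Let $[0,p_*)$ be the largest subinterval of $[0,\pi/m)$ on which $e''>0$, and put $v_{\max}=e'(p_*^-)/\tau$. Each velocity $0<v<v_{\max}$ determines $p_0\in(0,p_*)$ by $e'(p_0)=\tau v$.

Let $\beta$ be the normalized lowest eigenvector of $h(p_0)$, and put $B_n=2\,\mathrm{Re}(e^{\mathrm ip_0}\bar\beta_n\beta_{n+1})$. The Bloch wave exerts the force $-f$ on the lattice, where

$$f^r_n=k|\beta_n|^2+\alpha d_r(B_n+B_{n-1}),\qquad f^u_n=\alpha d_uB_n.$$

Here $d_r=R_0(1-\cos\theta_0)/l_0$ and $d_u=R_0\sin\theta_0/l_0$. With $\Pi_0$ the projector on constant vectors, and $v\neq\Omega$, define

$$K=\mathrm{diag}(1,\ \Omega^2-v^2\Pi_0),\qquad G=\langle f,K^{-1}f\rangle,\qquad \gamma=\tfrac12e''(p_0). \tag{2}$$

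Since $f\ne0$, we have $G>0$ for all $v<\Omega$. When $G>0$ the envelope will be the usual one of continuum theories [2]:

$$A(X)=\sqrt{\kappa/2}\ \mathrm{sech}\,\kappa X,\qquad \kappa=G/4\gamma .$$

### 3.2 Resonances

A wave number $q\ne0$ is an *electronic resonance* if

$$\det\,[\,h(p_0+q)-e(p_0)-\tau vq\,]=0. \tag{3}$$

It is a *lattice resonance* if $v^2q^2$ equals $1$ or an eigenvalue of $\Omega^2\Lambda(q)$.

All electronic resonances have $q>0$. Indeed, the tangent to $e$ at $p_0$ lies strictly below $e$ on $[0,p_0)$ by convexity, and for negative arguments it lies below $\min e$.

We call $v$ *doubly resonant* if some $q$ is a resonance of both kinds. A compact subinterval of $(0,v_{\max})$ not containing $\Omega$ has only finitely many such velocities. To see this, note that only finitely many resonance curves are involved. The determinant (3) is analytic along each, so it suffices to show that it does not vanish identically.

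1. On the radial curve $q=1/v$, identical vanishing and the limit $v\to0$ would make $e(0)+\tau$ an eigenvalue of $h(p)$ for every $p$. This would be a flat band.
2. The twist curves are $v=2\Omega|\sin(q/2+\pi j/m)|/q$. By concavity of the arches of $|\sin|$, each arc with $0<v<v_{\max}$ has an end at a nonzero multiple $q_e$ of $2\pi/m$, where $v\to0$. Near that end the lowest eigenvalue of the matrix in (3) is $-\tau vq_e+O(v^2)<0$, and the others are positive.

## 4 Charge transport in the absence of disorder

**Result 1.** Fix a periodic sequence and the parameters of Eq. (1) other than $\varepsilon$. Let $I\subset(0,v_{\max})$ be a compact interval on which $v\ne\Omega$, $G>0$ and no velocity is doubly resonant. There is $\eta>0$ with the following property. For all small $\varepsilon$, every multiple $N$ of $m$ with $\varepsilon^{-2}\le N\le e^{\eta/\varepsilon}$, and all $v\in I$ outside a set of measure at most $e^{-\eta/\varepsilon}$:

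1. Equations (1) on the ring have an exact solution
$$c_n=\varepsilon^{1/2}e^{\mathrm i(p\xi-Et/\tau)}\psi_n(\varepsilon\xi),\qquad Q_n=\varepsilon^2P_n(\varepsilon\xi),\qquad \xi=n-vt. \tag{4}$$
Here $|p-p_0|\le\pi/N$, and $\psi,P$ are smooth, $m$-periodic in $n$ and $\varepsilon N$-periodic in their argument.
2. For all times, with $\xi$ reduced to $[-N/2,N/2)$,
$$\sum_n\big|c_n-\varepsilon^{1/2}e^{\mathrm i(p\xi-Et/\tau)}\beta_nA(\varepsilon\xi)\big|^2\le C\varepsilon^2,\qquad \big|Q_n+\varepsilon^2(K^{-1}f)_nA(\varepsilon\xi)^2\big|\le C\varepsilon^3. \tag{5}$$
The short-wave part of $\psi$ and $P$, which contains all the resonant waves, has norm at most $e^{-\eta/\varepsilon}$.
3. On the infinite chain there is a finite-energy solution that satisfies the first bound in (5), with $\xi$ unreduced, for $0\le t\le N/C$.

There is no restriction on the size of the $E_n$, on $\tau$, or on $\alpha/k$. How small $\varepsilon$ must be depends on them. We first describe these polarons and then give the proof.

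### 4.1 Twist and radial regimes

For a homogeneous chain, $v_{\max}=2/\tau$, $\sin p_0=\tau v/2$ and $\gamma=\cos p_0$. Equation (2) becomes

$$G=(f^r)^2\left[1+\frac{v_*^2}{\Omega^2-v^2}\right],\qquad v_*=\frac{f^u}{f^r}=\frac{2\alpha d_u\cos p_0}{k+4\alpha d_r\cos p_0}.$$

Result 1 therefore gives two families, for every $\alpha>0$:

1. For $v<\Omega$ the helix is unwound around the charge. Twist supplies most of the binding when $v^2>\Omega^2-v_*^2$.
2. For $v^2>\Omega^2+v_*^2$ the polaron is supersonic. The helix is overwound, and the binding is radial.

Thus $\alpha$ sets the width of the twist-dominated window and of the gap above it. With the parameters of Ref. [3] and $\alpha=0.05$, the window is $0.72\,\Omega<v<\Omega$ and the supersonic family begins at $1.22\,\Omega$. For $\alpha=0.0002$, both have relative width about $4\times10^{-6}$. This is consistent with twist polarons being seen only at the larger values of $\alpha$.

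### 4.2 Variational formulation

We divide $I$ into windows on which the point $p\in2\pi\mathbb Z/N$ nearest to $p_0(v)$ is constant. There are at most $CN$ windows, each of length at most $C/N$.

We work in one window. From now on $\beta,f,K,\gamma,A$ are evaluated at $p$ and at the velocity $e'(p)/\tau$, which changes them by $O(\varepsilon^2)$. Put

$$E=e(p)-\tau vp-\varepsilon^2\mu,\qquad \nu=\frac{e'(p)-\tau v}{\varepsilon}=O(\varepsilon),\qquad M(q)=h(p+q)-e(p)-e'(p)q.$$

The profiles are functions of $X=\varepsilon\xi$ on a circle of length $L=\varepsilon N\ge1/\varepsilon$. We denote their wave number by $\zeta$ and put $q=\varepsilon\zeta$.

Fix a small $q_1>0$, below all the resonances. Modes with $|q|\le q_1$ are called *low*, and the others *high*. We introduce unknowns $z=(b,y,\mu)$, with $b$ complex and $y$ real, both in $L^2$, through the following Fourier multipliers.

| | low modes | high modes |
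|---|---|---|
| $\psi=Jb$ | $J=(1+\varepsilon^{-2}M)^{-1/2}$ | $J=\varepsilon\lvert q\rvert^{-1/2}$ |
| $P=(R,U)$ | $P=y$ | $P=\lvert q\rvert^{-1}\mathrm{diag}(1,\Lambda^{1/2})\,y$ |
| $D_l$ | $\mathrm{diag}(1-v^2q^2,\ \Omega^2-v^2q^2\Lambda^{-1})$ | $\mathrm{diag}(q^{-2}-v^2,\ \Omega^2q^{-2}\Lambda-v^2)$ |

Here $q^2\Lambda^{-1}=\Pi_0+O(q^2)$ is extended continuously to $q=0$.

Let $(Tg)_n(X)=g_{n+1}(X+\varepsilon)$, and consider

$$W(z)=\langle\psi,(\varepsilon^{-2}M+\nu\zeta+\mu)\psi\rangle-\mu+\tfrac12\langle y,D_ly\rangle+\mathcal V,$$

$$\mathcal V=\frac1m\sum_n\int\Big[kR_n|\psi_n|^2+2\alpha\,\varepsilon^{-2}d\big(\varepsilon^2R_n,\varepsilon^2(TR)_n,\varepsilon^2U_n\big)\,\mathrm{Re}\big(e^{\mathrm ip}\bar\psi_n(T\psi)_n\big)\Big]dX.$$

Variation with respect to $b$ gives the Schrödinger equation for the ansatz (4). Variation with respect to $y$ gives

$$(1-v^2q^2)R+\partial_R\mathcal V=0,\qquad (\Omega^2\Lambda-v^2q^2)U+\Lambda\,\partial_U\mathcal V=0.$$

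These are the equations for $r$ and $u$. The velocities $\dot x_n$ are recovered from $\dot u_n$ by requiring $\sum_n\dot x_n=0$.

Variation with respect to $\mu$ gives $\|\psi\|=1$. Since $\|\psi\|^2$ is the time average of the conserved quantity $\sum_n|c_n|^2$, the charge is normalized. It therefore suffices to find a critical point of $W$.

### 4.3 The core of the polaron

On low modes, the lowest eigenvalue of $M$ is $\gamma q^2+O(q^3)$, with projector $\beta\beta^*+O(q)$. The other eigenvalues are bounded away from zero. Hence

$$\|J\|\le\frac C{1+|\zeta|}\ \text{ on low modes},\qquad J=J_0+O(\varepsilon)\ \text{ on all modes},\qquad J_0=\frac{\beta\beta^*}{\sqrt{1+\gamma\zeta^2}}. \tag{6}$$

Writing $J_0b=\beta\Phi$, the limit of $W$ is

$$W_0=\|b\|^2+(\mu-1)\|\Phi\|^2-\mu+\tfrac12\langle y,Ky\rangle+\int\langle f,y\rangle|\Phi|^2dX.$$

Here $\|b\|^2=\|b_\perp\|^2+\|\Phi\|^2+\gamma\|\Phi'\|^2$, where $b_\perp$ is the part of $b$ orthogonal to $\beta$. On the line, $W_0$ has the critical point $z_0$ given by

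$$b_\perp=0,\qquad \Phi=A,\qquad y=-K^{-1}fA^2,\qquad \mu=\gamma\kappa^2.$$

**Nondegeneracy.** After eliminating $\delta y$, the kernel of the Hessian at $z_0$ is determined by

$$L_+\mathrm{Re}\,\delta\Phi=-\delta\mu\,A,\qquad L_-\mathrm{Im}\,\delta\Phi=0,\qquad \langle A,\mathrm{Re}\,\delta\Phi\rangle=0,$$

where $L_\pm=-\gamma\partial_X^2+\mu-(2\pm1)GA^2$. The kernels of $L_+$ and $L_-$ are spanned by $A'$ and $A$ respectively [12].

Along the family of solitons at fixed $G$, we have $L_+\partial_\mu A=-A$ and $\|A\|^2\propto\sqrt\mu$. Thus $\langle A,\partial_\mu A\rangle\neq0$, which forces $\delta\mu=0$. The kernel consists only of the phase and translation directions.

The Hessian is an invertible operator plus a compact one. It therefore becomes invertible when we add the orthogonal projector $\Pi$ on these two directions.

We now periodize $z_0$ to the circle and form $\Pi$ from the low parts $g_1,g_2$ of the two directions. The inverse remains bounded as $L\to\infty$. To check this, split a vector with a smooth cutoff of width comparable to $L$ around the soliton. The commutators are $O(1/L)$. Near the soliton the operator agrees with that on the line up to $o(1)$. Away from it, it agrees up to $o(1)$ with the invertible multiplier $\mathrm{diag}(2+2(\mu-1)J_0^2,K)$.

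**Truncation.** Let $W^\flat$ equal $W$ on the low part of $z$, plus $\|b\|^2+\frac12\langle y,Ky\rangle$ on the high part. At $z_0$, the Hessians of $W^\flat$ and $W_0$ differ by $O(q_1^2)+O(\varepsilon)$. This follows from (6), from $\nu=O(\varepsilon)$, from $D_l=K+O(q_1^2+\varepsilon^2)$, and from $\varepsilon^{-2}d(\varepsilon^2\,\cdot)$ being linear up to $O(\varepsilon^2)$.

The replacement of $T$ by $S$, and the cutoff on $\delta y$, also cost only $O(\varepsilon)$. Each can be made to act on a factor bounded in $H^1$, namely $\delta\psi$ or its product with the soliton. We fix $q_1$ so small that $\nabla^2W^\flat(z_0)+\Pi$ has a bounded inverse.

For $g=\sum_\zeta g_\zeta e^{\mathrm i\zeta X}$ introduce the weighted norms

$$\|g\|_s^2=L\sum_\zeta e^{2s|\zeta|}|g_\zeta|^2,\qquad |g|_s=\sum_\zeta e^{s|\zeta|}|g_\zeta|.$$

They satisfy $\|gg'\|_s\le|g|_s\|g'\|_s$, and $|\cdot|_s$ is an algebra norm. The Fourier coefficients of $z_0$ decay exponentially, so conjugation by the weight changes the Hessian by $O(s)$. We fix $s>0$ so small that the inverse is still bounded in $\|\cdot\|_s$.

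For low modes, the Cauchy–Schwarz inequality gives $|\psi|_s\le C\|b\|_s$ and $|P|_s\le C\varepsilon^{-1/2}\|y\|_s$. Since $d$ is analytic near $0$, the gradient $\nabla W^\flat$ is analytic near $z_0$ in $\|\cdot\|_s$, with uniformly bounded second derivative.

The comparison above also gives $\|\nabla W^\flat(z_0)\|_s\le C\varepsilon$. Here $D_l-K=O(\varepsilon^2+\varepsilon^2\zeta^2)$ acts on a fixed smooth profile, and the errors of periodization and cutoff are exponentially small.

By the contraction principle, $\nabla W^\flat(z)+\Pi(z-z_0)=0$ has a solution $z^\flat$. It has no high modes and is analytic in $v$. Since $\partial_v\nu=-\tau/\varepsilon$, it satisfies

$$\|z^\flat-z_0\|_s\le C\varepsilon,\qquad \|\partial_vz^\flat\|_s\le C/\varepsilon. \tag{7}$$

In the untruncated equation, only the high modes of $\nabla\mathcal V$ remain. The weight then gives, in $L^2$,

$$\|\nabla W(z^\flat)+\Pi(z^\flat-z_0)\|\le C\varrho,\qquad \varrho=e^{-sq_1/\varepsilon}. \tag{8}$$

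### 4.4 Tail analysis

To correct the error (8) we must invert $\mathcal A=\nabla^2W(z^\flat)+\Pi$, including its resonant modes. We split it into blocks with indices $\mathrm L$ (low modes and $\mu$) and $\mathrm H$ (high modes). By Section 4.3, $\|\mathcal A_{\mathrm{LL}}^{-1}\|\le C$.

The Hessian of $\mathcal V$ consists of Fourier multipliers and of multiplications by functions bounded in $|\cdot|_{s/2}$. Its terms have the following sizes.

1. Each high mode of $b$ brings a factor $J=O(\varepsilon)$.
2. The terms containing $\delta y$ twice are $O(\varepsilon^2)$.
3. The coupling of a low mode $\zeta$ of $b$ to a high mode $\zeta'$ of $y$ is $O(\varepsilon)$. Indeed, (6) gives $\|J(\zeta)\|\le C\varepsilon(1+|\zeta\mp\zeta'|)$, and the exponential decay of the convolution kernel absorbs the last factor.

By (7), a derivative with respect to $v$ multiplies each of these bounds by at most $C/\varepsilon$. In particular $\mathcal A_{\mathrm{LH}}=O(\varepsilon)$, $\partial_v\mathcal A_{\mathrm{LH}}=O(1)$ and $\partial_v\mathcal A_{\mathrm{LL}}=O(1/\varepsilon)$.

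The Schur complement $\Sigma=\mathcal A_{\mathrm{HH}}-\mathcal A_{\mathrm{HL}}\mathcal A_{\mathrm{LL}}^{-1}\mathcal A_{\mathrm{LH}}$ is self-adjoint and analytic in $v$. These bounds give

$$\Sigma=D+O(\varepsilon),\qquad \partial_v\Sigma=\partial_vD+Z+o(1), \tag{9}$$

where

$$D=\mathrm{diag}(2D_e,D_l),\qquad D_e=|q|^{-1}\,[\,h(p+q)-e(p)-\tau vq\,].$$

The operator $Z$ is the $v$-derivative of the high coupling between $b$ and $y$. It is bounded, and its kernel decays exponentially in $|q\mp q'|/\varepsilon$.

Let $Y_e$ and $Y_l$ be the sets of high wave numbers where $2D_e$ and $D_l$, respectively, have an eigenvalue in $[-\chi,\chi]$. Both symbols stay away from zero at infinity. By Section 3.2 and compactness of $I$, we can fix $\chi>0$ so that:

- both sets are uniformly bounded;
- $Y_e\subset(0,\infty)$;
- the distance from $Y_e$ to $Y_l=-Y_l$ is at least $\chi$.

These sets contain at most $CN$ modes. The spectral subspace of $\Sigma$ for $[-\chi/2,\chi/2]$ therefore has dimension at most $CN$. Otherwise it would contain a unit vector $z$ orthogonal to all those modes, with $\chi\le\|Dz\|\le\chi/2+C\varepsilon$.

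Let $z=(b,y)$ be a unit eigenvector of $\Sigma$ with eigenvalue $|\lambda|\le\varepsilon$. By (9), $\|Dz\|\le C\varepsilon$. Up to $O(\varepsilon)$, then, $b$ is supported in $Y_e$ and $y$ in $Y_l$. The separation of these sets gives $\langle z,Zz\rangle=o(1)$.

Moreover, $\partial_vD_e=-\tau$ for $q>0$, and $\partial_vD_l=-2v$. Consequently

$$\frac{d\lambda}{dv}=-2\tau\|b\|^2-2v\|y\|^2+o(1)\le-\min(\tau,v). \tag{10}$$

Every small eigenvalue thus crosses zero downwards, at a speed bounded below.

By Rellich's theorem [13], these eigenvalues form analytic branches. Over one window they move by at most $C/N\le C\varepsilon^2$. A branch that meets $[-\varrho^{1/4},\varrho^{1/4}]$ therefore obeys (10) on the whole window, and it lies in that interval on a set of length at most $C\varrho^{1/4}$.

Summing over branches and windows, we exclude velocities of total measure at most $CN^2\varrho^{1/4}$. With $\eta=sq_1/16$ this is less than $e^{-\eta/\varepsilon}$. For all other velocities,

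$$\|\mathcal A^{-1}\|\le C\varrho^{-1/4}. \tag{11}$$

Excluding parameters through monotone eigenvalues is a device from small-divisor theory; see, for example, Ref. [14]. The use of a band-limited first approximation follows Ref. [8].

### 4.5 Exact solutions

For arbitrary modes, $\|\psi\|\le C\|b\|$ and $\|P\|_\infty\le C\varepsilon^{-1/2}\|y\|$. Hence the third derivative of $W$ is at most $C\varepsilon^{-1/2}$ in the unit ball around $z^\flat$.

By (8) and (11), the map

$$z\mapsto z-\mathcal A^{-1}[\nabla W(z)+\Pi(z-z_0)]$$

contracts a ball of radius $C\varrho^{3/4}$ about $z^\flat$, because $\varepsilon^{-1/2}\varrho^{1/2}\to0$. Its fixed point $z$ is smooth, since at large $|q|$ the equations gain one derivative on $\psi$ and two on $P$.

It remains to remove $\Pi$. Let $\Gamma_1,\Gamma_2$ generate phase rotations and translations. Since $W$ is invariant under both, $\langle\nabla W(z),\Gamma_jz\rangle=0$. But $\nabla W(z)$ lies in the span of $g_1,g_2$, and the matrix

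$$\langle g_i,\Gamma_jz\rangle=-\langle\Gamma_jg_i,z\rangle=\langle g_i,g_j\rangle+O(\varepsilon)$$

is invertible. Therefore $\nabla W(z)=0$, which proves item 1.

The high part of $z$ is $O(\varrho^{3/4})$. The bound on $Q$ in (5) follows from (7) and the bound on $\|P\|_\infty$. For the charge we use the sampling inequality

$$\varepsilon\sum_n|g_n(\varepsilon n+X)|^2\le C\big(\|g\|^2+\varepsilon\|g\|\,\|g'\|\big).$$

We apply it to $\psi^\flat-\beta A$, which is $O(\varepsilon)$ in $H^1$. We also apply it to $\psi-\psi^\flat$, which is $O(\varrho^{3/4})$ in $L^2$ and, by the Schrödinger equation, $O(1/\varepsilon)$ in $H^1$. This proves item 2.

For item 3 we use the finite speed of propagation, as in Refs. [9,10]. Take the ring solution at $t=0$ on $-N/2\le n<N/2$, and extend $c,r,\dot r,u,\dot x$ by zero.

By the definition of $y$, the time average of $\mathcal L$ on the ring is at most $C\varepsilon^3\|y\|^2$. Energy conservation, together with $\|H\|\le C(1+\sqrt{\mathcal L})$, then bounds all the variables of both solutions uniformly in time.

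Let $\Delta_j(t)$ be the largest difference between the two solutions on $|n|<N/2-j$. The equations couple only nearest neighbours, so $\Delta_j(t)\le C\int_0^t\Delta_{j-1}$. Hence $\Delta_j\le C(Ct)^j/j!$.

For $t\le N/C$, with $C$ large, the two solutions therefore differ by at most $C2^{-N/4}$ on $|n|<N/4$, and the polaron stays in $|n|<N/8$. The region $|n|<N/4$ holds all but $O(\varepsilon^2)$ of the charge. Conservation of the norm controls the rest of the chain. This completes the proof of Result 1.

Parts 1 and 2 also hold for the original equations, with the geometry and elasticity of Ref. [3] unchanged, if its two adjustable couplings are taken to be $\sqrt\varepsilon\,k$ and $\sqrt\varepsilon\,\alpha$. Then $Q=\varepsilon^{3/2}P$, and $\varepsilon^{-2}d(\varepsilon^2\,\cdot)$ becomes $\varepsilon^{-3/2}d(\varepsilon^{3/2}\,\cdot)$. The only change in the proof is that the terms nonlinear in $d$ are $O(\varepsilon^{3/2})$.

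## 5 Charge transport in the presence of disorder

We now allow any sequence with $|E_n|\le\Delta E$ on a ring. As in Ref. [3], we start from a stationary ground state, that is, a minimizer of the energy, and perturb only the lattice velocities. The twist kick is

$$\dot x_n(0)=2\Omega\,g(n/\ell).$$

The function $g$ is smooth and supported in $[-1,1]$, with $0\le g\le g(0)=U_0$. We assume $0<U_0\le R_0\theta_0$ and $\alpha d(0,0,U_0)<1$, so that the transfer integrals stay positive.

The kick launches an unwinding pulse to the right and an overwinding pulse to the left. The first raises the transfer integral by at most

$$\delta=\alpha\left[\,l_0-\sqrt{a^2+4R_0^2\sin^2\frac{\theta_0-U_0/R_0}{2}}\ \right]. \tag{12}$$

We call *trap sequence* the one with $E_n=-\Delta E$ for $|n|\le3\ell$ and $E_n=\Delta E$ elsewhere. We say that the charge *lies in* a set if the probability outside that set is at most $e^{-\ell/C}$. In this section $C$ is also independent of $\ell$, of $\tau$ and of the sequence.

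**Result 2.** Fix $\Delta E>0$, $g$, and the parameters other than $\varepsilon$ and $\tau$. There is $\eta>0$ such that the following holds for all large $\ell$, $N>8\ell$, $\varepsilon\le\eta$ and $\tau\le\tau_0(\ell,N,\varepsilon)$. Items 1–3 refer to all times with

$$5\ell/\Omega\le t\le\eta\min(\ell^3,\ \ell/\varepsilon,\ N).$$

1. If $\Delta E<\delta$, then for **every** sequence the charge lies in $|n-\Omega t|\le2\ell$.
2. If $\Delta E>\delta$, then for the trap sequence it lies in $|n|\le4\ell$. The threshold in item 1 is therefore sharp.
3. If the $E_n$ are independent and uniform on $[-\Delta E,\Delta E]$, the conclusion of item 1 holds for **any** $\Delta E$, with probability at least $1-e^{-\sqrt\ell/C}$.
4. Replace the twist kick by any radial kick supported in $|n|\le\ell$, with $|\dot r_n(0)|\le U_1$ for a fixed $U_1<1/(2\alpha)$. Then for the trap sequence, however small $\Delta E$ is, the charge lies in $|n|\le4\ell$ for $0\le t\le\eta/\varepsilon$.

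Taking $\ell=\varepsilon^{-1/2}$ gives transport over a distance of order $\varepsilon^{-3/2}$. Adiabatic transport by a prescribed moving potential is well known [15,16]. Here the pulse is produced by the lattice and is acted on by the charge. The proof has three steps.

### 5.1 Lattice motion

Since $\|H(Q)-H(0)\|\le C\|Q\|_\infty$, the ground state has $\|Q(0)\|\le C\varepsilon$. Its electronic part is the lowest eigenvector of $H$.

Let $Q^0$ be the motion of the free lattice with the same kick and no initial displacement. Let $\tilde{\mathcal L}$ be the lattice energy of the difference between the true and free motions. Equations (1) give the identity

$$\frac d{dt}\Big[\tilde{\mathcal L}+\varepsilon\langle c,Hc\rangle\Big]=\varepsilon\langle F,\dot Q^0\rangle .$$

While $\tilde{\mathcal L}\le1$, both $\|H\|$ and $\|F\|_{\ell^1}$ are bounded. It follows that

$$\tilde{\mathcal L}\le C\varepsilon\big(1+t\sup|\dot Q^0|\big). \tag{13}$$

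For the twist kick, write $g(n/\ell)=\sum_qg_qe^{\mathrm iqn}$, with $q\in2\pi\mathbb Z/N$. Smoothness of $g$ gives $\sum_q|g_q||q|^j\le C\ell^{-j}$ for $j\le3$. The free solution has $r^0=0$ and

$$u^0_n=\sum_q2\mathrm i\,g_q\sin\!\big(2\Omega t\sin(q/2)\big)\,e^{\mathrm iq(n+1/2)}.$$

Hence $|\dot u^0_n|\le C/\ell$. Replacing $2\sin(q/2)$ by $q$ shows that $u^0$ is within $Ct/\ell^3$ of

$$u^\sharp_n=g\!\left(\frac{n+\frac12+\Omega t}{\ell}\right)-g\!\left(\frac{n+\frac12-\Omega t}{\ell}\right).$$

For the radial kick we take $Q^\sharp=Q^0$, with $r_n^0=\dot r_n(0)\sin t$ and $u^0=0$.

In both cases, for small $\eta$, Eq. (13) keeps $\tilde{\mathcal L}<1$ up to the stated final time. It also gives

$$\|H(Q)-H(Q^\sharp)\|\le C\sqrt\eta. \tag{14}$$

In particular, all the $w_n$ stay bounded below by a positive constant.

### 5.2 Adiabatic motion of the charge

By the Perron–Frobenius theorem, the lowest eigenvalue $\lambda$ of $H$ is simple and has a positive unit eigenvector $\varphi$. The matrices that occur lie in a compact set with this property. Their spectral gap is therefore at least some $\Delta_N>0$, independent of the sequence.

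Equations (1) bound $\dot H$ and $\ddot H$ independently of $\tau$. By the adiabatic theorem ([17], Theorem 3), the component of $c(t)$ orthogonal to $\varphi(t)$ has norm at most

$$\tau\left[\frac{\|\dot H(0)\|+\|\dot H(t)\|}{\Delta_N^2}+\int_0^t\left(\frac{\|\ddot H\|}{\Delta_N^2}+\frac{7\|\dot H\|^2}{\Delta_N^3}\right)dt'\right].$$

We choose $\tau_0$ so that this is less than $e^{-\ell}$. It remains to locate $\varphi$.

### 5.3 Localization

Suppose that, for some fixed $\omega>0$, on a set $O$ of sites

$$E_n+kr_n-\lambda\ge(1+\omega)(w_n+w_{n-1}). \tag{15}$$

The eigenvalue equation gives $\varphi_n\le(1+\omega)^{-1}\max(\varphi_{n-1},\varphi_{n+1})$ on $O$. By iteration, $\varphi_n\le(1+\omega)^{-\mathrm{dist}(n,O^c)}$.

To verify (15), use a trial vector that is constant on $j$ consecutive sites where $r^\sharp=0$. With (14), and with the extrema taken over those sites, it gives

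$$\lambda\le\max E_n-2(1-1/j)\min w^\sharp_n+C\sqrt\eta. \tag{16}$$

Below, $o(1)$ denotes a quantity that is small when $\eta$ is small and $\ell$ is large.

1. Take $j=\lfloor\sqrt\ell\rfloor$ sites at the centre of the unwinding pulse, where $w_n^\sharp\ge1+\delta-C/\ell$. Then $\lambda\le\Delta E-2-2\delta+o(1)$. Outside that pulse, $w^\sharp_n\le1$ and $E_n-\lambda\ge2+2(\delta-\Delta E)-o(1)$. Thus (15) holds there.
2. Both pulses have left the trap, so a trial vector inside it gives $\lambda\le-\Delta E-2+o(1)$. Outside the trap, $w^\sharp_n\le1+\delta$ and $E_n-\lambda\ge2+2\Delta E-o(1)$. Thus (15) holds there.
3. Fix $j\ge8(1+\delta)/\delta$. Except with probability $Ce^{-\sqrt\ell/C}$, a given stretch of $\sqrt\ell$ sites contains $j$ consecutive sites with $E_n\le-\Delta E+\delta/2$. The centre of the pulse visits at most $C\ell^3$ such stretches, so with the stated probability all of them contain one. Then (16) gives $\lambda\le-\Delta E-2-\delta$, and (15) holds outside the unwinding pulse.
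4. A trial vector on $\ell+2\le n\le3\ell$ gives $\lambda\le-\Delta E-2+o(1)$. Outside the trap $w_n^\sharp=1$, so (15) holds there.

In each case the probability beyond a further $\ell-2$ sites is exponentially small in $\ell$. This proves Result 2.

For comparison, take $\alpha=0.05$ and the arc displacement of about 2 Å quoted in Ref. [3]. Equation (12) gives $\delta\approx0.5$, or 0.05 eV, which is the critical disorder reported there. The agreement is only indicative. That displacement is an order of magnitude, and those simulations use narrow pulses, random sequences and $\varepsilon=1$. Item 3 shows that for random sequences the threshold disappears in the limit studied here.

## 6 Conclusions

We have shown that the helical model of Ref. [3] has exact moving polarons at weak coupling, for every periodic base sequence and any value of the adiabaticity parameter $\tau$. They circulate forever on rings and travel exponentially far on the infinite chain. In the homogeneous chain, a twist-dominated subsonic family and a radial supersonic family exist for every $\alpha>0$.

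In the adiabatic limit, a twist kick crosses every sequence when $\Delta E<\delta$, with $\delta$ given by Eq. (12), and this bound is sharp. Typical random sequences can be crossed at any amplitude. A localized radial kick, by contrast, leaves the charge in a wide trap however shallow that trap is.

These results have definite limits. We have not shown that $\varepsilon=1$, $k=1$ lies within the range of the proofs. The polarons of Result 1 require prepared initial data, and we have not proved their stability. In Result 2 the charge may have to tunnel, so $\tau_0$ can be exponentially small in the lengths involved. A threshold for aperiodic sequences at the physical value of $\tau$ remains to be found.

## References

[1] T. Holstein, Ann. Phys. (N.Y.) 8 (1959) 325.

[2] A.S. Davydov, *Solitons in Molecular Systems*, Reidel, 1985.

[3] F. Palmero, J.F.R. Archilla, D. Hennig, F.R. Romero, Nonlinear charge transport in DNA mediated by twist modes, arXiv:nlin/0301036.

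[4] F. Palmero, J.F.R. Archilla, D. Hennig, F.R. Romero, New J. Phys. 6 (2004) 13; arXiv:nlin/0307031.

[5] V.D. Lakhno, Int. J. Quantum Chem. 110 (2010) 127; arXiv:1305.3740.

[6] T.Yu. Astakhova, V.N. Likhachev, G.A. Vinogradov, arXiv:1301.1851.

[7] L.A. Cisneros-Ake, L. Cruzeiro, M.G. Velarde, Physica D 306 (2015) 82.

[8] J. Bernier, E. Faou, arXiv:1805.03578.

[9] M.D. Groves, G. Schneider, Commun. Math. Phys. 278 (2008) 567.

[10] T. Dohnal, D.E. Pelinovsky, G. Schneider, arXiv:2304.06214.

[11] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, AMS, 2000, Chapter 7.

[12] M.I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472.

[13] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, Chapter VII.

[14] M. Berti, P. Bolle, J. Eur. Math. Soc. 15 (2013) 229.

[15] D.J. Thouless, Phys. Rev. B 27 (1983) 6083.

[16] V. Balachandran, J. Gong, arXiv:0712.1628.

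[17] S. Jansen, M.-B. Ruskai, R. Seiler, J. Math. Phys. 48 (2007) 102111.
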